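# A RIEMANN–ROCH THEOREM FOR COMPLEX GROUPOIDS WITH ARBITRARY FIXED POINTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be any pseudogroup of local biholomorphisms of a complex manifold $M$. We determine the Chern character of the Dolbeault cycle of $C_c^\infty(M)\rtimes\Gamma$ in periodic cyclic cohomology, in every dimension and with no assumption on fixed points. It is the Todd class plus Lefschetz terms carried by the germs of finite order. Germs of infinite order contribute nothing, however degenerate their fixed sets. The reason is that, on their part of cyclic homology, the periodicity operator is nilpotent of an order bounded in terms of $\dim M$.

## I. Introduction

Connes and Moscovici [CM95, CM98] attached hypoelliptic $K$-cycles to crossed products by pseudogroups, and related their Chern characters to Gelfand–Fuchs cohomology. Perrot [P01] carried out the computation for the Dolbeault cycle $Q$ of a conformal pseudogroup $\Gamma$ on a Riemann surface $\Sigma$. When $\Gamma$ has no fixed point he obtained
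$$\mathrm{ch}(Q)=2[\Sigma]+e(\Sigma\rtimes\Gamma).\tag{1}$$

The restrictions on the dimension and on the fixed points have since been studied separately. Perrot and Rodsphon [PR] computed the character of the hypoelliptic signature operator in all dimensions, when the action on the bundle of metrics has no fixed point. Glass, Tradler and Zeinalian [GTZ] proved a metric-free Riemann–Roch identity for Čech cocycles, which has no fixed point terms. For local actions on the complex plane, Perrot [P09] allowed fixed points and found an additional residue trace in the pairing with $K$-theory. He asked whether the traces coming from degenerate fixed points are non-zero in periodic cyclic cohomology. In higher dimension, [P14] gives residue formulas under a non-degeneracy assumption.

We remove both restrictions together. For every complex manifold and every holomorphic pseudogroup we prove (Theorem 7)
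$$\mathrm{ch}(\bar\partial_E)=\Phi\big(\mathrm{Td}_\theta\,\mathrm{ch}_\theta(E)\big),\qquad \mathrm{ch}(Q)=\Phi\big(\mathrm{Td}_\theta\,L_\theta\big).$$
Here $\mathrm{ch}(\bar\partial_E)$ is a character of the Dolbeault complex itself, defined without an invariant metric, and $Q$ is the hypoelliptic cycle. The classes on the right live on the space of germs of finite order, as in Kawasaki's formula for orbifolds [K]. It follows that (1) holds exactly when no non-trivial germ at a fixed point has finite order, and that the answer to the question of [P09] is negative.

The main step is Theorem 6, which disposes of the germs of infinite order. Since Burghelea [Bu], their contribution is known to be governed by an Euler class. Its vanishing is usually deduced from finite homological dimension [E, Cr], which is not available here. We use instead a form of Bott's vanishing argument [Bo], applied to formal arcs. The remaining classes are detected by manifolds with a finite cyclic action, where the classical index theorem applies. Analyticity is essential to the proof, and nothing is claimed for smooth pseudogroups.

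## II. The Dolbeault cycles

Let $M$ be a complex manifold of dimension $n\ge1$ and $E$ a holomorphic vector bundle over $M$. Let $\Gamma$ be a pseudogroup of local biholomorphisms, each given with a holomorphic lift to $E$. The germs of these pairs form an étale groupoid $G$, which is Hausdorff by the identity theorem. The convolution algebra $C_c^\infty(G)=C_c^\infty(M)\rtimes\Gamma$ acts on $E$-valued forms by
$$(a\alpha)(x)=\sum_{g:\,y\to x}a(g)\,g_*\alpha(y).$$
The algebra of any complex étale groupoid acting holomorphically on $E$ acts through an algebra of this kind. Our formulas therefore pull back to all such groupoids, effective or not.

For an étale groupoid $H$ we write $HC_*(H)$ for the cyclic homology computed from the chains $C_c^\infty(H^{k+1})$. We write $HP^*(H)$ for the periodic cohomology of the dual complex, with no continuity imposed on cochains. An identity in $HP^*(H)$ implies the same identity in the algebraic periodic cyclic cohomology of $C_c^\infty(H)$.

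We begin with an abstract construction. Let $\mathcal H$ be a Hilbert space graded by finitely many integers. Let $F=F_++F_-$ be a self-adjoint operator with $F^2=1$, where $F_\pm$ has degree $\pm1$. Fix $p\geq1$. Let $\mathcal B$ be the Banach algebra of bounded operators $T$ of degree zero with $[F_+,T]\in\mathcal L^p$. Nothing is required of $[F_-,T]$. For $l\ge p+1$ put
$$\tau(T_0,\dots,T_{2l})=c_l\,\mathrm{Str}\big(T_0[F,T_1]\cdots[F,T_{2l}]\big)_0 ,\tag{2}$$
where the subscript denotes the component of degree zero and $c_l$ is the usual constant of the Chern–Connes character [C, IV.1].

Each term of this component contains $l$ factors $[F_+,T_i]$, so it is of trace class. Hölder's inequality allows cyclic permutation of the factors. If $\omega$ is a product containing $2l-1$ commutators, then $\omega_{\pm1}$ are of trace class, and
$$\mathrm{Str}\,[F,\omega]_0=\mathrm{Str}[F_+,\omega_{-1}]+\mathrm{Str}[F_-,\omega_1]=0 .$$
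Hence $\tau$ is the character of a cycle, and is a continuous cyclic cocycle on $\mathcal B$.

Let $e$ be an idempotent matrix over $\mathcal B$, and let $F_e=eF_+e$ act on its range. Modulo compact operators, $F_e^2=0$ and $eF_-e$ is a contracting homotopy. Thus $F_e+F_e^*$ is Fredholm. Denote by $\mathrm{Ind}(e)$ its index from even to odd degrees. It does not depend on the graded inner product, and it is invariant under conjugation in $\mathcal B$.

We claim that $\langle\tau,e\rangle=\mathrm{Ind}(e)$. Identify the two summands of $\mathcal H=\operatorname{im}F_+\oplus\operatorname{im}F_-$ by $F_+$. Modulo $\mathcal L^p$ we have
$$e\equiv\begin{pmatrix}a&b\\0&a\end{pmatrix},\qquad a^2\equiv a,\quad ab+ba\equiv b .$$
Conjugation by $\begin{pmatrix}1&ab-ba\\0&1\end{pmatrix}\in\mathcal B$ removes $b$. So we may assume $[F,e]\in\mathcal L^p$, and after a further conjugation $e=e^*$. The claim is then Connes' index formula.

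The same definition gives an index in $K^0(\mathbb C^k)$ for families of idempotents which are scalar near infinity. Normalise the fundamental cyclic cocycle $[\mathbb C^k]$ to take the value $1$ on the Bott class $\beta$. The algebra $C_c^\infty(\mathbb C^k,\mathcal B)$ has the same $K$-theory as $C_0(\mathbb C^k,\mathcal B)$. By Bott periodicity, each of its classes is therefore of the form $x\times\beta$ with $x\in K_0(\mathcal B)$. Both the pairing and the index are multiplicative, and we obtain

**Proposition 1.** *For every $y\in K_0(C_c^\infty(\mathbb C^k,\mathcal B))$,*
$$\langle\tau\#[\mathbb C^k],y\rangle=\int_{\mathbb C^k}\mathrm{ch}\,\mathrm{Ind}(y).$$

Now choose a complete Hermitian metric on $M$ and a metric on $E$. Put $D=\bar\partial+\bar\partial^*$ and $\Lambda=(1+D^2)^{1/2}$. Let $\mathcal H$ be the sum of two copies of $L^2(M,\Lambda^{0,*}\otimes E)$. The $(0,q)$-forms have degree $q$ in the first copy and $q-1$ in the second. Set
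$$F=\begin{pmatrix}D\Lambda^{-1}&\Lambda^{-1}\\ \Lambda^{-1}&-D\Lambda^{-1}\end{pmatrix},\qquad F_+=\begin{pmatrix}\bar\partial\Lambda^{-1}&\Lambda^{-1}\\ 0&-\bar\partial\Lambda^{-1}\end{pmatrix}.$$
An element $a\in C_c^\infty(G)$ acts by zero on the second copy, and on the $(0,q)$-forms of the first by
$$\pi(a)=\Lambda^{n-q}\,a\,\Lambda^{q-n}.\tag{3}$$
This operator is bounded, because $a$ has compact support and preserves local Sobolev spaces. The entries of $[F_+,\pi(a)]$ are $\Lambda^{n-q-1}[\bar\partial,a]\Lambda^{q-n}$ and $-\pi(a)\Lambda^{-1}$. Since $\Gamma$ commutes with $\bar\partial$, the commutator $[\bar\partial,a]$ has order zero. By Rellich's lemma both entries lie in $\mathcal L^p$ for $p>2n$.

**Definition 2.** *The character of the Dolbeault complex is $\mathrm{ch}(\bar\partial_E)=[\pi^*\tau]\in HP^0(G)$.*

Theorem 7 will show that it is independent of all choices.

The second cycle is that of [P01], in any dimension. Let $P\to M$ be the bundle of Hermitian metrics, $X=P\times\mathbb R^n$, and $V$ the vertical tangent bundle of $X\to M$. Both $V$ and the pull-back of $TM$ carry $G$-invariant metrics. A unitary frame of $TM$, spanning lines $L_1,\dots,L_n$, gives an identification
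$$V=\mathrm{Herm}(TM)\oplus\mathbb R^n\simeq\mathbb C^n\oplus\bigoplus_{i<j}L_i\otimes\bar L_j .\tag{4}$$
As $U(n)$ is connected, this orients $V$.

On $\Lambda^{0,*}T^*M\,\hat\otimes\,\Lambda V^*_{\mathbb C}$ consider $Q=Q_H+Q_V$. Here $Q_H$ is a horizontal lift of $\bar\partial+\bar\partial^*$, and $Q_V=d_Vd_V^*-d_V^*d_V$ is odd for the signature grading. Write $\mathbf c(\zeta)$, $\mathbf c(\eta)$, $\mathbf q(\eta)$ for the symbols of $Q_H$, $d_V+d_V^*$, $Q_V$, where $\zeta$ is a horizontal and $\eta$ a vertical covector. These three symbols anticommute with one another.

The $K$-cycle of $Q$ is given by a bounded self-adjoint operator $F_Q$ of order zero in the Heisenberg calculus of the foliation $V$, with principal symbol
$$\sigma_1=\frac{\mathbf c(\zeta)+\mathbf q(\eta)}{(|\zeta|^2+|\eta|^4)^{1/2}} .\tag{5}$$
This symbol is invariant, so $F_Q$ defines a finitely summable Fredholm module over $C_c^\infty(X\rtimes G)$ [CM95]. After the usual doubling one has $F^2=1$, with degrees $0$ and $1$. Then (2) is its Chern–Connes character $\mathrm{ch}(Q)\in HP^0(X\rtimes G)$, and Proposition 1 applies to it too.

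## III. Loops and cyclic cohomology

Let $H$ be an étale groupoid. A *loop* is an arrow whose source and range coincide. The groupoid acts by conjugation on the space $Y$ of loops, and we put $Z=Y\rtimes H$. Each $g\in Y$ is also an automorphism $\theta_g$ of the object $g$ of $Z$, and the section $\theta$ is central.

**Definition 3.** *A Hausdorff étale Lie groupoid is of holomorphic type $n$ if it has a continuous homomorphism, injective on isotropy groups, to the groupoid of all germs of biholomorphisms of some complex $n$-manifold.*

Both $G$ and $X\rtimes G$ are of holomorphic type $n+\operatorname{rk}E$, by the action on the total space of $E$. They are of type $n$ if each germ of $\Gamma$ on $M$ determines its lift.

In such a groupoid the order of a loop is locally constant. It is enough to see this for the germs of a biholomorphism $\psi$ along its fixed set. That set is analytic, hence locally connected, and $\psi^m$ is defined in a neighbourhood of it. If $\psi^m$ is the identity near one point, it is the identity near the whole connected component of that point.

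Thus $Y=Y_f\sqcup Y_\infty$, where the sets of loops of finite and of infinite order are both open. Write $Z_f$ and $Z_\infty$ for the corresponding parts of $Z$. The space $Y_f$ is a manifold, since germs of finite order are linearisable. The space $Y_\infty$ may be singular. Put $N=Z_\infty/\theta^{\mathbb Z}$, and let
$$\chi\in H^2(N;\mathbb C)$$
be the Euler class of the central extension $\mathbb Z\to Z_\infty\to N$. Cohomology of groupoids means sheaf cohomology.

We use the following results of Brylinski and Nistor [BN] and Crainic [Cr, sections 3 and 4]. Take germs of chains along the strings $(g_0,\dots,g_k)$ whose product is a loop. This gives a decomposition
$$HC_*(H)=HC_*(H)_f\oplus HC_*(H)_\infty$$
with the following properties.

**(A)** $HC_*(H)_\infty$ is a module over $H^*(N;\mathbb C)$, and the periodicity operator $S$ is multiplication by $\chi$, up to normalisation. No regularity of $Y_\infty$ is required.

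**(B)** $HC_k(H)_f\simeq\bigoplus_{i\ge0}\mathbb H_{k-2i}(Z_f;\Omega^{\le i})$. Here $\Omega^{\le i}$ is the truncated de Rham complex of $Y_f$, the homology is that of [CrM], and $S$ is induced by truncation.

For $G$ the manifold $Y_f$ is complex. For $X\rtimes G$ it is even-dimensional and invariantly oriented. To orient it, use (4) with an eigenframe of $\theta$, the eigenvalues being ordered by their arguments in $[0,2\pi)$. Dualise (B), pass to the limit under $S$, and apply Poincaré duality [CrM]. This gives an isomorphism
$$\Phi:\bigoplus_jH^{2j}(Z_f;\mathbb C)\longrightarrow HP^0(H)_f .$$
We normalise each degree by the usual power of $2\pi i$. On the units, $\Phi$ is then Connes' map [C, III.2.$\delta$].

The isomorphism (B) is the composite of passage to germs, the Eilenberg–Zilber map, and the Hochschild–Kostant–Rosenberg map of the fixed submanifolds. Each of these commutes with push-forward along étale homomorphisms and with exterior products. Hence $\Phi$ is natural for étale homomorphisms and Morita equivalences, and $\Phi(z)\#[\mathbb C^k]$ is the class attached to $z$ on $H\times\mathbb C^k$.

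When $H=W\rtimes C$ with $C$ finite cyclic, (B) gives the equivariant Chern character of Baum and Connes [BC]. This is an isomorphism
$$(\mathrm{ch}_u)_{u\in C}:\ K^0_C(W)\otimes\mathbb C\longrightarrow\bigoplus_{u\in C}H_c^{\rm ev}(W^u;\mathbb C)^C,\tag{6}$$
and
$$\langle\Phi(z),\xi\rangle=\frac1{|C|}\sum_{u\in C}\int_{W^u}z\,\mathrm{ch}_u(\xi).\tag{7}$$
Here $K_C^0(W)$ is identified with $K_0(C_c^\infty(W)\rtimes C)$ in such a way that an invariant operator pairs with $\xi$ by the $C$-invariant part of its index twisted by $\xi$.

## IV. Test manifolds

We next show that cohomology classes of $Z_f$ and of the smooth parts of $N$ can be detected on ordinary manifolds. The construction is an equivariant variant of the embedding categories of Segal [Se] and Moerdijk [Mo]. The auxiliary Euclidean factor plays the same role as in [CS].

Let $H$ be an étale Lie groupoid, whose space of arrows need not be Hausdorff. Let $C=\langle c\rangle$ be cyclic of order $m\ge1$. Put $Y_m=\{g\in Y:g^m=1\}$ and $Z_m=Y_m\rtimes H$, so that $Z_1=H$.

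Define a category $\mathcal C$ as follows. An object is a pair $(U,\psi)$, where $U$ is a relatively compact open set of units, $\psi$ is a bisection from $U$ onto $U$ with $\psi^m=1$, and the fixed set $U^\psi$ is contractible. A morphism $(U,\psi)\to(U',\psi')$ is a bisection $\gamma$ from $U$ into $U'$ with $\gamma\psi=\psi'\gamma$. We regard $U^\psi$ as an open subset of $Y_m$. By linearisation, every point of $Y_m$ lies in arbitrarily small objects.

Let $\mathbb C[U]$ be the $Z_m$-sheaf whose stalk at $g$ has as a basis the arrows of $Z_m$ from $g$ into $U^\psi$. Then $\mathrm{Ext}^*(\mathbb C[U],\mathbb C)=H^*(U^\psi;\mathbb C)=\mathbb C$. Consider the augmented complex
$$\cdots\to\bigoplus_{U_0\to U_1}\mathbb C[U_0]\to\bigoplus_{U_0}\mathbb C[U_0]\to\mathbb C\to0 .\tag{8}$$
Its stalk at $g$ is the augmented chain complex of the category of objects equipped with an arrow from $g$. That category is cofiltered, because two bisections through the same arrow agree on a small ball. Hence (8) is exact, and
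$$H^*(Z_m;\mathbb C)=H^*(B\mathcal C;\mathbb C).$$

Let $z$ be a non-zero class. It is non-zero on some finite ordered simplicial complex $K$ mapped simplicially to the nerve of $\mathcal C$. Sending each face to its first vertex gives objects $(U_I,\psi_I)$ for $I\in K$, and compatible morphisms $\gamma_{JI}:U_I\to U_J$ for $J\subset I$.

Take the vertices of $K$ among $1,\dots,2k$. For $t\in\mathbb R^{2k}=\mathbb C^k$ let $I(t)$ be the set of indices at which $t_i$ is maximal. The sets $\Omega_I=\{t:I(t)\subset I\}$ are open and star-shaped. Define
$$W=\{(t,x):\ I(t)\in K,\ x\in U_{I(t)}\},$$
with the charts
$$\Omega_I\times U_I\to W,\qquad (t,x)\mapsto(t,\gamma_{I(t)I}\,x).$$
These maps are injective. Near a point with $I(t)=J$, the change from chart $I'$ to chart $I$ is $1\times\gamma_{JI}^{-1}\gamma_{JI'}$. Two points with the same $t$ lie in a common chart. So $W$ is a Hausdorff manifold, and $t:W\to\mathbb C^k$ is a submersion.

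The $\psi_I$ define an action of $C$ on the fibres of $t$. The charts and the $\gamma_{JI}$ define an étale homomorphism from the Čech refinement of $W\rtimes C$ to $H\times\mathbb C^k$. We call $W$ a *test manifold*. Classes on $Z_m$ pull back to each fixed set $W^u$.

For faces $J\subset I$, the sets $\Omega_J\times U_I^{\psi_I}$ are contractible open subsets of $W^c$. They increase when $J$ increases and $I$ decreases. The projection $(J,I)\mapsto I$ from the poset of such pairs is a homotopy equivalence of nerves, since the poset of intervals of a poset is a subdivision of it. The complex (8) formed with these open sets maps to the pull-back of (8), compatibly with the augmentations. Therefore the restriction $H^*(Z_m)\to H^*(K)$ factors through $H^*(W^c)$. We have proved

**Proposition 4.** *A non-zero class in $H^*(Z_m;\mathbb C)$ has a non-zero pull-back to $W^c$ for some test manifold $W$.*

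## V. Loops of infinite order

Our aim is to show that $\chi$ is nilpotent, with an exponent depending only on the holomorphic type. The class $\chi$ is natural for homomorphisms which are injective on isotropy groups. So in this section $H$ is the groupoid of all germs of biholomorphisms of an $n$-manifold $M$. Then $Y_\infty$ is an analytic subset of $H$, of dimension at most $n-1$. We denote by $A$ the differential of $\theta$, an invariant automorphism of the pull-back of $TM$ to $Y_\infty$.

**Stratification.** Let $Y'\subset Y_\infty$ be an invariant closed analytic subset. Remove its singular locus, and treat each irreducible component as follows.

If some $\operatorname{tr}A^j$ with $1\le j\le n$ is non-constant, take the least such $j$ and remove the critical locus of this function. Otherwise the eigenvalues of $A$ are constant. If they are all roots of unity, let $m$ be the least common multiple of their orders. Let $\ell$ be the least integer such that the $\ell$-jet of $\theta^m$ is not everywhere the identity on the component; it exists because $\theta^m\neq1$ is analytic. Remove the locus where this jet is the identity.

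The set removed is closed, analytic and of smaller dimension than $Y'$. It is invariant, because $j$, $m$ and $\ell$ can be read off near any regular point of the component. By iteration we divide $Y_\infty$ into at most $n$ smooth invariant strata. Each is a disjoint union of invariant open pieces $T$ of one of four kinds:

* **(a)** $d\operatorname{tr}A^j$ vanishes nowhere on $T$.
* **(b)** The eigenvalues of $A$ are constant, and one of them is not a root of unity.
* **(c)** $A^m$ is unipotent and nowhere equal to $1$.
* **(d)** $\theta^m-\mathrm{id}$ vanishes to order exactly $\ell\ge2$ at every point of $T$.

In cases (c) and (d) we may replace $\theta$ by $\theta^m$. Indeed $Z_\infty/\theta^{m\mathbb Z}\to N$ has finite central kernel, so it induces an isomorphism on complex cohomology, and the two Euler classes correspond up to the factor $m$. We thus take $m=1$.

**The Euler form.** Fix a piece $T$. By Proposition 4, applied to $N|_T$ with $C$ trivial, it suffices to bound the order of nilpotency of $\chi$ on each test manifold $W$ of $N|_T$.

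Such a $W$ has local submersions $f_i:W_i\to T$, which define a foliation of codimension $q\le2n-2$. On a good cover, the transition maps lift to maps $g_{ij}:W_i\cap W_j\to Z_\infty$. These are locally constant along the leaves, and
$$g_{ij}g_{jk}=\theta^{n_{ijk}}g_{ik}.$$
Up to sign, $\chi$ is the class of the integral cocycle $n_{ijk}$. Choose real functions $s_{ij}$ and real $1$-forms $a_i$ with
$$s_{ij}+s_{jk}-s_{ik}=n_{ijk},\qquad a_i-a_j=ds_{ij}.$$
Then $\omega=da_i$ is a global form representing $\pm\chi$.

We shall use Bott's observation that a form which vanishes on the leaves has zero $(q+1)$-th power. In particular,
$$\text{if }\omega^h\text{ is exact along the leaves, then }\chi^{h(q+1)}=0\text{ on }W.\tag{9}$$

**Lemma 5.** *Let $\mathcal Y\to T$ be a $Z_\infty$-equivariant bundle with contractible fibres of real dimension $\delta$. Suppose that $\theta$ acts on $\mathcal Y$ as the time-one map of a complete, invariant, vertical vector field $\Xi$ without zeros. Then $\omega^{\delta+1}$ is exact along the leaves.*

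*Proof.* The maps $\hat g_{ij}=g_{ij}\exp(-s_{ij}\Xi)$ satisfy the cocycle condition. They glue the $f_i^*\mathcal Y$ into a bundle over $W$ with contractible fibres. Choose a smooth section, that is, maps $p_i$ with $p_i=\hat g_{ij}(p_j)$.

All forms are now taken along the leaves. On a plaque, $p_i$ takes its values in a single fibre of $\mathcal Y$. Put
$$\vartheta=dp_i+a_i\,\Xi(p_i).\tag{10}$$
We have $dp_i=D\hat g_{ij}\big(dp_j-ds_{ij}\,\Xi(p_j)\big)$. So $\vartheta$ is a global $1$-form with values in the vertical tangent bundle along the section, and $\Xi(p)$ is a global section of that bundle. In local fibre coordinates, using $a_i\wedge a_i=0$,
$$d\vartheta=\omega\,\Xi(p_i)-a_i\wedge D\Xi(p_i)\,\vartheta .\tag{11}$$

Choose a section $\alpha$ of the dual bundle with $\alpha(\Xi(p))=1$. By (11), the form $\omega-d(\alpha(\vartheta))$ lies locally in the ideal generated by the $\delta$ components of $\vartheta$. Hence
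$$\big(\omega-d(\alpha(\vartheta))\big)^{\delta+1}=0,\tag{12}$$
and the lemma follows on expanding. $\square$

**Case (a).** The connections on $TM|_T$ are the sections of an equivariant affine bundle over $T$. Divide it by the kernel of the map $b\mapsto\operatorname{tr}(A^jb)$ on endomorphism-valued covectors. The quotient $\mathcal Y$ is an affine bundle modelled on $T^*T\otimes_{\mathbb R}\mathbb C$.

The loop $\theta$ fixes $T$ pointwise and sends a connection $\nabla$ to $\nabla-(\nabla A)A^{-1}$. So it acts on $\mathcal Y$ as the translation by $-\frac1jd\operatorname{tr}A^j$, which is invariant and nowhere zero. Lemma 5 applies with $\delta\le4n-4$, and (9) gives $\chi^{(4n-3)(2n-1)}=0$.

**Case (b).** Let $L$ be the determinant of the generalised eigenbundle of an eigenvalue which is not a root of unity. Then $\theta$ acts on $L$ by a constant $e^{2\pi i\mu}$ with $\mu\in\mathbb C\setminus\mathbb Q$.

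The maps $g_{ij}e^{-2\pi i\mu s_{ij}}$ define a line bundle on $W$. Along the leaves it has the connection $d+2\pi i\mu a_i$, with curvature $2\pi i\mu\omega$. Extend this to a full connection. If $c_1$ is the Chern class of the bundle, then $c_1+\mu[\omega]$ is represented by a form which vanishes on the leaves. Hence
$$(c_1+\mu[\omega])^{q+1}=0 .$$

The classes $c_1$ and $[\omega]$ are rational. Apply to the coefficients a field automorphism of $\mathbb C$ which sends $\mu$ to some $\mu'\ne\mu$. We get $(c_1+\mu'[\omega])^{q+1}=0$ as well. The difference of the two classes is $(\mu-\mu')[\omega]$, so $[\omega]^{2q+1}=0$. Thus $\chi^{4n-3}=0$.

**Case (c).** Let $\mathcal Y$ be the bundle of Hermitian metrics on $TM|_T$, with the flow $\exp(s\log A)$. A non-zero nilpotent endomorphism is never skew-adjoint, so the flow has no stationary point. Lemma 5 applies with $\delta=n^2$, and $\chi^{(n^2+1)(2n-1)}=0$.

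**Case (d).** Each germ $\theta$ is the exponential of a unique formal vector field $\Xi=\Xi^{(\ell)}+\cdots$ of order $\ell$ at its base point. The coefficients of $\Xi$ are smooth on $T$, and $\Xi$ is invariant by uniqueness. The homogeneous polynomial $\Xi^{(\ell)}$ is non-zero at each point of $T$.

The order $\ell$ is unbounded, so a jet bundle would not give a uniform exponent. We use formal arcs, which have only $n$ coordinates over $\mathbb C[[\epsilon]]$.

Since $A=1$, the differentials of the $g_{ij}$ glue the $f_i^*TM$ into a vector bundle on $W$ which is flat along the leaves. Let $W_1\to W$ be its bundle of Hermitian metrics, foliated by the flat lifts of the leaves. Then $W_1$ is homotopy equivalent to $W$, and its foliation has codimension $q+n^2$. Let $W_2\to W_1$ be the space of unit vectors $v$ with $\Xi^{(\ell)}(v)\neq0$, foliated in the same way.

The cocycle $\hat g_{ij}=g_{ij}\exp(-s_{ij}\Xi)$ acts on formal arcs in $M$ issuing from the base points $x_i$ of the loops $f_i$. Jets of arcs of successive orders form a tower of affine bundles. So we can choose over $W_2$, one order at a time, smooth families of arcs
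$$p_i=x_i+v\epsilon+O(\epsilon^2),\qquad p_i=\hat g_{ij}(p_j).$$
The vector fields along these arcs form a bundle of free $\mathbb C[[\epsilon]]$-modules of rank $n$. Formulas (10) and (11) hold in this bundle, by the chain rule for formal series. Moreover
$$\Xi(p)=\epsilon^\ell\big(\Xi^{(\ell)}(v)+O(\epsilon)\big).$$
So there is locally a dual section $\alpha$, with a pole of order $\ell$ in $\epsilon$, such that $\alpha(\Xi(p))=1$. A partition of unity makes it global.

Since $\vartheta$ has $n$ components, (12) holds with $\delta=n$, as an identity between Laurent series of forms. Its constant term shows that $\omega^{n+1}=d\beta$ along the leaves of $W_2$, for some smooth form $\beta$.

It remains to descend to $W_1$. Let $\rho$ be the mean of $|\Xi^{(\ell)}|^2$ over the unit sphere. Let $\varphi\geq0$ be a smooth function which vanishes near $0$ and is positive on $[1,\infty)$. Normalise
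$$\varphi\big(|\Xi^{(\ell)}(v)|^2/\rho\big)\,dv$$
to a probability density. It is properly supported in the fibres of $W_2\to W_1$. It is parallel along the leaves, because the metric and $\Xi^{(\ell)}$ are. Averaging against it therefore commutes with the leafwise differential, and fixes $\omega^{n+1}$. So $\omega^{n+1}$ is exact along the leaves of $W_1$. By (9) on $W_1$, we get $\chi^{(n+1)(n^2+2n-1)}=0$.

**Assembling the strata.** All four exponents are at most $h=2(n+1)^3$, so $\chi^h=0$ on each stratum. The constant sheaf on $N$ has a filtration with at most $n$ steps, whose quotients are the constant sheaves of the strata extended by zero. Multiplication by $\chi^h$ is a natural transformation of the derived category of $N$-sheaves, and it vanishes on each quotient. If two such transformations vanish on the two outer terms of an exact triangle, their composite vanishes on the middle term. Hence $\chi^{nh}=0$. With (A), this gives

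**Theorem 6.** *Let $H$ be of holomorphic type $n$, and put $\nu=2n(n+1)^3$. Then $\chi^\nu=0$, and $S^\nu=0$ on $HC_*(H)_\infty$. Consequently $HP^*(H)=HP^*(H)_f$.*

The uniformity of $\nu$ is needed for the last assertion, because a single cocycle may involve infinitely many components of $Y_\infty$.

## VI. The Riemann–Roch theorem

We return to the two cycles of section II. Let $H=G$ in the case of $\bar\partial_E$, and $H=X\rtimes G$ in the case of $Q$.

Over $Y_f$, the bundles $TM$ and $E$ split into equivariant eigenbundles of $\theta$. Let $x_1,\dots,x_n$ be the Chern roots of the eigenbundles of $TM$, and $\lambda_1,\dots,\lambda_n$ the corresponding eigenvalues, ordered as in section III. Put
$$\mathrm{td}(1,x)=\frac{x}{1-e^{-x}},\qquad \mathrm{td}(\lambda,x)=\frac1{1-\lambda^{-1}e^{-x}}\quad(\lambda\ne1).$$
Define the following classes on $Z_f$:
$$\mathrm{Td}_\theta=\prod_i\mathrm{td}(\lambda_i,x_i),\qquad \mathrm{ch}_\theta(E)=\sum_\mu\mu\,\mathrm{ch}(E_\mu),$$
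$$L_\theta=2^n\prod_{i<j}\Big(1+\frac{\lambda_j}{\lambda_i}e^{x_j-x_i}\Big)\,\mathrm{td}\Big(\frac{\lambda_i}{\lambda_j},\,x_i-x_j\Big).$$
Let $\mathcal T=\mathrm{Td}_\theta\,\mathrm{ch}_\theta(E)$ in the first case and $\mathcal T=\mathrm{Td}_\theta L_\theta$ in the second. By Theorem 6 the character of the cycle is $\Phi(z)$ for a unique class $z$. We shall prove that $z=\mathcal T$.

**Restriction to a test manifold.** Let $W$ be a test manifold of $H$, with cyclic group $C$. Choose $C$-invariant smooth real functions $\rho_I$, supported in its charts, with $\sum\rho_I^2=1$. The formula $\kappa(a)=(\rho_Ia\rho_J)_{I,J}$, read in the charts, defines a homomorphism from $C_c^\infty(W)\rtimes C$ to matrices over $C_c^\infty(H\times\mathbb C^k)$. It is the composite of the Morita equivalence of the cover and the étale homomorphism of section IV. On sections one has $\kappa(a)=wa w^*$, where $w\alpha=(\rho_I\alpha)_I$ and $w^*(\alpha_I)=\sum\rho_I\alpha_I$.

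Let $\xi\in K^0_C(W)$. The properties of $\Phi$, formula (7) and Proposition 1 give
$$\frac1{|C|}\sum_{u\in C}\int_{W^u}z\,\mathrm{ch}_u(\xi)=\big\langle\Phi(z)\#[\mathbb C^k],\kappa_*\xi\big\rangle=\int_{\mathbb C^k}\mathrm{ch}\,\mathrm{Ind}(\kappa_*\xi).\tag{13}$$
We claim that $\mathrm{Ind}(\kappa_*\xi)$ is the invariant part of the index of an ordinary Dirac-type family on the fibres of $W\to\mathbb C^k$, twisted by $\xi$. Represent $\xi$ by a projection which is scalar outside a compact subset of an invariant open set $W'\Subset W$.

**The Dolbeault complex.** Choose $C$-invariant Hermitian metrics on the fibres of $W$ and on the pull-back of $E$. On the copy of $M$ with label $I$, deform the metrics to metrics depending on $t\in\mathbb C^k$. We ask that they agree with the chosen ones near $\overline{W'}\cap\operatorname{supp}\rho_I$, and are unchanged outside a compact subset of $\mathbb C^k\times M$.

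The Sobolev spaces are unaffected, and $F$ and $\pi(\kappa(a))$ vary norm-continuously. So the index of the family does not change.

For $a$ supported in $W'$, the operator $\kappa(a)$ is now a combination of local isometries with compactly supported coefficients. It therefore commutes with $D$ up to order zero. Consequently the representations
$$\Lambda^{s(n-q)}\,\kappa(a)\,\Lambda^{-s(n-q)},\qquad 0\le s\le1,$$
are norm-continuous in $s$ and all agree modulo compact operators. So we may replace (3) by the ordinary action on $L^2$. The operator $F$ is then the standard doubling of $D\Lambda^{-1}$. Compression by the isometry $w$ gives the Kasparov module of the fibrewise Dolbeault operator of $W'$, with coefficients in $E$.

**The hypoelliptic cycle.** Here $w$ is already an isometry. Compression gives the family $F_1=w^*F_Qw$ of Heisenberg operators, with principal symbol (5). Choose a $C$-invariant horizontal distribution in the fibres of $W$. Let $F_0$ be a family of classical pseudodifferential operators with principal symbol
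$$\sigma_0=\frac{\mathbf c(\zeta)+\mathbf c(\eta)}{(|\zeta|^2+|\eta|^2)^{1/2}} .$$
In a foliation chart both families have symbols in Hörmander's class $S^0_{1/2,0}$. In this class, composition is multiplication of symbols modulo order $-1/2$. The anticommutation relations give
$$\sigma_0\sigma_1+\sigma_1\sigma_0=\frac{2|\zeta|^2}{(|\zeta|^2+|\eta|^2)^{1/2}(|\zeta|^2+|\eta|^4)^{1/2}}\ \ge0 .$$
By Gårding's inequality, $a(F_0F_1+F_1F_0)a^*$ is positive modulo compact operators for every $a\in C_0(W')\rtimes C$. Two Kasparov modules related in this way are operator homotopic [Bl, 17.2.7]. So we may use $F_0$, whose symbol is the product of the Dolbeault symbol of $TM$ and the signature symbol of $V$. This proves the claim.

**Evaluation of the index.** By the equivariant index theorem for families, the index of the twisted family is the topological push-forward of its symbol along $W\to\mathbb C^k$. See [AS], and [CS, EM] for submersions with non-compact fibres. Integration of the Chern character over $\mathbb C^k$ completes this to the push-forward to a point.

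The Atiyah–Segal–Singer formula [AS] expresses the value at $u\in C$ of the resulting character as an integral over $W^u$. The Dolbeault symbol of $TM$ contributes $\mathrm{Td}_\theta$, the bundle $E$ contributes $\mathrm{ch}_\theta(E)$, and $\mathbb C^k$ contributes $1$. The signature symbol of a complex line with eigenvalue $\lambda$ and Chern class $x$ contributes $(1+\lambda^{-1}e^{-x})\,\mathrm{td}(\lambda,x)$. By (4) and the splitting principle, $V$ thus contributes $L_\theta$. Taking the invariant part, we find
$$\int_{\mathbb C^k}\mathrm{ch}\,\mathrm{Ind}(\kappa_*\xi)=\frac1{|C|}\sum_{u\in C}\int_{W^u}\mathcal T\,\mathrm{ch}_u(\xi).\tag{14}$$

Compare (13) and (14). By the isomorphism (6) and Poincaré duality, $z-\mathcal T$ vanishes on $W^c$. This holds for all test manifolds and all orders $m$. By Proposition 4, every homogeneous component of $z-\mathcal T$ is zero. In particular $\mathcal T$ has only finitely many non-zero components. We have proved

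**Theorem 7.** *Let $M$ be a complex manifold, $E$ a holomorphic vector bundle over $M$, and $\Gamma$ any pseudogroup of local holomorphic automorphisms of $(M,E)$, with groupoid of germs $G$. Then*
$$\mathrm{ch}(\bar\partial_E)=\Phi\big(\mathrm{Td}_\theta\,\mathrm{ch}_\theta(E)\big)\in HP^0(G),$$
$$\mathrm{ch}(Q)=\Phi\big(\mathrm{Td}_\theta\,L_\theta\big)\in HP^0(X\rtimes G).$$

The loops of finite order of $X\rtimes G$ fibre over those of $G$ with convex fibres. So the two groupoids $Z_f$ have the same cohomology, and $\Phi$ identifies $HP^0(X\rtimes G)$ with $HP^0(G)$.

Let finally $M=\Sigma$ be a Riemann surface, and let $E$ be the trivial line bundle with the trivial action. Then $L_\theta=2$. On the units $\mathrm{Td}_\theta=1+c_1/2$, because $c_1^2=0$ by Bott's theorem. The classes $\Phi(1)$ and $\Phi(c_1)$ are those written $[\Sigma]$ and $e(\Sigma\rtimes\Gamma)$ in [P01], and on them the above identification is the Thom isomorphism used there. The other loops of finite order are isolated. In the notation of [P01], where $U_\psi^*$ acts by pull-back, they give the trace
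$$\mathcal L(fU^*_\psi)=\sum_x\frac{f(x)}{1-\psi'(x)} .$$
The sum is over the fixed points $x$ at which the germ of $\psi$ has finite order greater than $1$.

**Corollary 8.** *For every pseudogroup $\Gamma$ of local conformal maps of a Riemann surface $\Sigma$,*
$$\mathrm{ch}(Q)=2[\Sigma]+e(\Sigma\rtimes\Gamma)+2\mathcal L .$$
*Formula (1) holds in $HP^0(G)$ if and only if every isotropy group of $G$ is torsion-free. The traces which [P09] attaches to degenerate fixed points vanish in periodic cyclic cohomology, and so pair trivially with $K$-theory.*

*Proof.* The formula is Theorem 7. The second assertion holds because $\Phi$ is injective and the coefficients of $\mathcal L$ are non-zero. At a degenerate isolated fixed point the germ is tangent to the identity and different from it, so it has infinite order. The traces in question therefore depend only on germs along $Y_\infty$, and Theorem 6 applies. $\square$
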